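\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
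\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\Kc}{K^{\mathrm{cn}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\on}{\ \mathrm{on}\ }
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{On the topological $K$-theory of twisted perfect complexes\\ on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend twisted equivariant $K$-theory to arbitrary topological stacks, and we compare it with Blanc's topological $K$-theory of twisted perfect complexes. We prove that the comparison map is an equivalence for every algebraic stack of finite type over $\C$ with affine stabilizers and every $\Gm$-gerbe on it. The stack need not be smooth or a quotient, and the gerbe need not come from an Azumaya algebra. The hypothesis on stabilizers cannot be dropped. The case of smooth quotient stacks is an unconditional form of a theorem of Brown--Moulinos.
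\end{abstract}

\tableofcontents

\section{Introduction}

Blanc \cite{blanc} attaches to each $\C$-linear dg-category $\mathscr{C}$ a spectrum $\Kt(\mathscr{C})$. This construction is Morita invariant, commutes with filtered colimits, and turns exact sequences into fiber sequences. For a separated scheme $X$ of finite type, its value on $\Perf(X)$ is $KU(X^{\an})$. It is the candidate for the lattice in noncommutative Hodge theory \cite{KKP}, so one would like to know its value on the categories that arise from moduli problems, namely twisted perfect complexes on algebraic stacks.

Halpern-Leistner--Pomerleano treated smooth quotient stacks. Below, $KU_M$ denotes representable equivariant $K$-theory.

\begin{thm}[\cite{HLP}; see \cite{BM} Theorem 1.1]\label{HLP}
Let $G$ be a linear algebraic group with maximal compact subgroup $M$. Let $W$ be a smooth $G$-scheme admitting an equivariant immersion into the projective space of a representation. Passing from algebraic to topological vector bundles induces an equivalence
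\[ \Kt(\Perf([W/G])) \xrightarrow{\simeq} KU_M(W^{\an}). \]
\end{thm}

Moulinos \cite{moulinos} treated schemes with an Azumaya algebra. Brown--Moulinos then combined the two settings, subject to a hypothesis which they left open \cite[Question 5.8]{BM}.

\begin{thm}[\cite{BM} Theorem 1.7]\label{BM}
In the setting of Theorem \ref{HLP}, let $\A$ be an Azumaya algebra of degree $r$ on $[W/G]$, with twist $\alpha$ and Severi--Brauer stack $[P/G]$. There is a comparison map $KU^\alpha_M(W^{\an}) \to \Kt(\Perf([W/G],\A))$. It is an equivalence provided that the projective bundle map
\begin{equation}\label{pb}
(\phi_0,\dots,\phi_{r-1}) : \bigoplus_{j=0}^{r-1} KU_M^{\alpha^j}(W^{\an}) \to KU_M(P^{\an})
\end{equation}
is an equivalence.
\end{thm}

Both statements require a presentation as a quotient, which many stacks lack. Examples are the stack of prestable curves of genus zero with at most two nodes \cite{kresch2}, and gerbes of infinite order \cite{EHKV}. In this article we prove the comparison theorem with no presentation at all. All our algebraic stacks have separated, quasi-compact diagonal, as in \cite{LMB}.

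We first need a topological side. For a topological stack $\fX$ we set
\[ KU(\fX) := \lim_{[T/H] \to \fX} KU_H(T), \]
where $H$ ranges over compact Lie groups and $T$ over compact $H$-spaces. For a $\C^\times$-gerbe $\fG \to \fX$ with class $\alpha$, we let $KU^\alpha(\fX)$ be the weight one summand of $KU(\fG)$. These definitions involve no algebraic geometry, and they recover the usual equivariant theories on quotient stacks (Section \ref{topology}). Our main result is:

\begin{thm}\label{main}
Let $X$ be an algebraic stack of finite type over $\C$, equipped with a $\Gm$-gerbe with class $\alpha \in H^2(X,\Gm)$. There is a natural comparison map
\[ \rho^\alpha_X : \Kt(\Perf(X,\alpha)) \to KU^\alpha(X^{\an}). \]
\begin{enumerate}
\item[(1)] If $X$ has affine stabilizers, then $\rho_X^\alpha$ is an equivalence.
\item[(2)] If a point of $X(\C)$ has non-affine stabilizer $G$, then the untwisted comparison map for the locally closed substack $BG \subset X$ is not an equivalence.
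\end{enumerate}
\end{thm}

Thus the comparison theorem holds on all locally closed substacks of $X$ if and only if $X$ has affine stabilizers. For such stacks, $KU^\alpha(X^{\an})$ is a Morita invariant of $\Perf(X,\alpha)$. Specializing to quotients gives the following.

\begin{cor}\label{quot}
Let an algebraic group $G$, not necessarily linear, act with affine stabilizers on a separated algebraic space $W$ of finite type. Let $M \subset G(\C)$ be a maximal compact subgroup, and let $\A$ be an Azumaya algebra on $[W/G]$ with twist $\alpha$. Then $\Kt(\Perf([W/G],\A)) \simeq KU_M^\alpha(W^{\an})$, and \eqref{pb} is an equivalence. In particular, the map in Theorem \ref{BM} is always an equivalence.
\end{cor}

We outline the proof of Theorem \ref{main}(1). A gerbe over $X$ is again a stack with affine stabilizers, so it suffices to treat the trivial twist. The groupoid presenting $X^{\an}$ is not proper, so invariant tubular neighborhoods are not available. We show instead that $KU$ satisfies descent along the smooth charts of Alper--Hall--Rydh \cite{AHR}, and we deduce a purity theorem (Proposition \ref{purity}). For smooth $X$, this reduces us to normal bundles of strata, where Theorem \ref{HLP} applies. To reach singular stacks, we show in Section \ref{descent} that $\Kt(\Perf(-))$ is nil-invariant and satisfies descent for blow-ups. As $X$ may have very few vector bundles, this requires a supply of perfect complexes of uniformly bounded amplitude, which we construct in Section \ref{generation}.

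\begin{rem}
For stacks whose stabilizers are extensions of finite groups by tori, descent theorems like those of Section \ref{descent} appear in \cite{HK, BKRS, khan}. Khan \cite{khan} uses them to compare $\Kt \otimes \C$ with periodic cyclic homology. Levy--Sosnilo \cite{LS} prove nil-invariance of truncating invariants for their $c$-categories, with applications to a large class of stacks. Definition \ref{width} and Proposition \ref{trunc} are variants of their notion and their theorem; we give a direct proof for $\Kt$. We do not treat derived stacks.
\end{rem}

\section{Background on perfect complexes and gerbes over algebraic stacks}\label{background}

From now on, a \emph{stack} is an algebraic stack of finite type over $\C$. We write $D(X)$ for the $\infty$-category of complexes with quasi-coherent homology, $D_Z(X)$ for the complexes supported on a closed substack $Z$, and $[-,-]$ for homotopy classes of maps. Operations on complexes are derived. Indexing is homological, so $M$ is \emph{$n$-connective} if $\cH_i(M) = 0$ for $i<n$. A complex with coherent homology is \emph{coherent} if it is bounded, and \emph{pseudo-coherent} if it is $n$-connective for some $n$.

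Suppose $X$ has affine stabilizers. We use the following facts.
\begin{enumerate}
\item[(F1)] $X$ has finite quasi-coherent cohomological dimension $d$, and the compact objects of $D(X)$ are the perfect complexes. Pushforward along a morphism of such stacks preserves colimits and satisfies flat base change and the projection formula \cite{DG, HR1, HR2}. In particular, $[P,M]=0$ if $P$ is perfect of Tor-amplitude $\le b$ and $M$ is $(b+d+1)$-connective.
\item[(F2)] Suppose $D(X)$ and $D_Z(X)$ are generated by perfect complexes, and let $U = X \setminus Z$. Let $P_U \in \Perf(U)$ have class zero in $K_0$, and let $M \in D(X)$. Then every map $P_U \to M|_U$ is the restriction of a map $P \to M$ with $P$ perfect \cite{neeman1, neeman2}.
\item[(F3)] Given a bounded $M \in D(X)$ and coherent subsheaves $F_i \subset \cH_i(M)$, there is a coherent complex $F \to M$ with $F_i \subset \cH_i(F) \subset \cH_i(M)$ for all $i$. Indeed, one builds $F$ along the Postnikov tower of $M$, since a map from a coherent complex to a shifted quasi-coherent sheaf factors through a coherent subsheaf.
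\end{enumerate}

Let $X$ be any stack and $\cG \to X$ a $\Gm$-gerbe with class $\alpha$. By \cite{BS}, there is a decomposition
\begin{equation}\label{weights}
\Perf(\cG) = \bigoplus_{n \in \Z} \Perf(\cG)_n
\end{equation}
according to the weight of $\Gm$, and we set $\Perf(X,\alpha) := \Perf(\cG)_1$. Let $\mu : B\Gm \times \cG \to \cG$ be the action and $\chi$ the standard character. On $\Perf(\cG)_n$ we have $\mu^* \simeq \chi^n \boxtimes (-)$.

An Azumaya algebra $\A$ determines the gerbe of vector bundles $\cE$ equipped with an isomorphism $\A \cong \mathcal{E}nd(\cE^\vee)$. In this case, $F \mapsto \cE^{\otimes n} \otimes_{\A^{\otimes n}} F$ identifies $\Perf(X,\A^{\otimes n})$ with $\Perf(\cG)_n$ for $n \ge 0$.

\section{Perfect complexes of bounded amplitude}\label{generation}

In this section all stacks have affine stabilizers. Let $Z \subset X$ be closed. We say that $(X,Z)$ is \emph{$a$-generated} if every $M \in D_Z(X)$ receives a map $\bigoplus P_\lambda \to M$ which is surjective on $\cH_0$, where each $P_\lambda$ is perfect, supported on $Z$, and of Tor-amplitude in $[0,a]$. A single $P_\lambda$ then suffices if $\cH_0(M)$ is coherent, and $D_Z(X)$ is generated by perfect complexes. When $Z = X$ we say that $X$ is $a$-generated.

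\begin{thm}\label{gen}
Every stack with affine stabilizers is $a$-generated for some $a$.
\end{thm}

\begin{rem}\label{approx}
Let $X$ be $a$-generated, let $M$ be connective and pseudo-coherent, and let $n \ge 1$. Killing homology sheaves one at a time gives a map $P \to M$ with $n$-connective cofiber, where $P$ is perfect of Tor-amplitude in $[0,a+n]$.
\end{rem}

The proof adds one stratum at a time.

\begin{lem}\label{strata}
A nonempty reduced stack $Z$ has a nonempty open substack of the form $[V/G]$, with $V$ a smooth affine scheme and $G$ a linear algebraic group.
\end{lem}

\begin{proof}
After shrinking, $Z$ is smooth, is a gerbe over an integral affine scheme $S$, and carries a vector bundle on which the stabilizers act faithfully \cite[Proposition 3.5.9]{kresch1}. Choose a Jordan--H\"older filtration of this bundle over the generic point $\eta$ of $S$. After shrinking $S$, it extends to a filtration by subbundles. Thus $Z = [V/G]$, with $G$ a parabolic subgroup of a general linear group and $V$ a smooth algebraic space.

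The geometric generic fiber of $V \to S$ is $G/J$, where $J$ is the stabilizer. In characteristic zero, the graded pieces of the filtration remain semisimple over $\bar\eta$. Hence the unipotent radicals satisfy $J_u = J \cap G_u$. So $G/J$ is a bundle with affine fiber $G_u/J_u$ over $(G/G_u)/(J/J_u)$, which is affine because $J/J_u$ is reductive. Therefore $V_\eta$ is affine, and $V$ is affine after shrinking $S$ again.
\end{proof}

\begin{lem}\label{formal}
If $Z = [V/G]$ is a closed substack of $X$, with $V$ affine and $G$ linear, then $(X,Z)$ is $a$-generated for some $a$.
\end{lem}

\begin{proof}
Let $\cI$ be the ideal of $Z$, and let $Z_n$ be the substack cut out by $\cI^n$. Choose a surjection $s_1 : N_1 \to \cI/\cI^2$ from a vector bundle of rank $r$ on $Z$. We would like to form a Koszul complex, but $s_1$ may not extend beyond $Z$.

\emph{Step 1.} We claim that for each $n \ge 1$ there exist:
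\begin{itemize}
\item a surjection $G' \to G$ of linear algebraic groups with unipotent kernel;
\item a smooth affine morphism $Y \to Z_n \times BG'$ whose restriction over $Z$ is the natural map $[V/G'] \to Z \times BG'$; we write $q : Y \to Z_n$ for the projection;
\item a vector bundle $N$ on $Y$ and a map $s : N \to q^*(\cI/\cI^{n+1})$ reducing to $q^*s_1$ modulo $\cI$.
\end{itemize}
Such data pull back along any further surjection $G'' \to G'$ with unipotent kernel. Moreover, for quasi-coherent $F$, any class in $H^2([V/G'],F) = H^2(G',H^0(V,F))$ is killed by such a pullback. Indeed, the class comes from a finite-dimensional subrepresentation, and it dies on the corresponding extension of $G'$ by a vector group.

For $n=1$, take $Y = Z$. To pass from $n$ to $n+1$, it is enough to see that the obstructions are classes of this kind, compatible with pullback. Lifts of the smooth affine morphism to $Z_{n+1} \times BG'$ exist locally and are locally isomorphic. They form a gerbe banded by the direct image of the relative tangent bundle tensored with $\cI^n/\cI^{n+1}$. After killing its class, we may lift $Y$. Lifts of $(N,s)$ then exist locally. Any two are locally isomorphic, because $N_1 \otimes \cI^n/\cI^{n+1} \to \cI^{n+1}/\cI^{n+2}$ is surjective. They form a gerbe banded by the pullback of $N_1^\vee$ tensored with the kernel of this surjection, and we kill its class as well. This proves the claim.

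\emph{Step 2.} The homology of the graded Koszul complex $\Lambda^\bullet N_1 \otimes \bigoplus_k \cI^k/\cI^{k+1}$, with $N_1$ in degree one, is finitely generated and killed by $\cI/\cI^2$. So it vanishes in internal degrees $\ge n$ for some $n>r$. Apply Step 1 with this $n$, and let $h : Y \to X$ be the resulting morphism. Contraction with $s$ defines a complex $\cK$ of coherent sheaves on $Y$ with
\[ \cK_j = \Lambda^j N \otimes q^*(\OO_X/\cI^{n-j}), \qquad 0 \le j \le r. \]

Since $q$ is smooth and surjective, $Z$ is covered by smooth charts $\Spec R \to X$ over which $q$ has a section $\sigma : \Spec R/\cI^nR \to Y_R$. Such a section is smooth and surjective, since $q$ is flat and is a gerbe modulo $\cI$. After shrinking, $\sigma^*N$ is trivial and $\sigma^*s$ lifts to generators $f = (f_1,\dots,f_r)$ of $\cI R$.

Filter $\Kos(f)$ by the subcomplexes $F^m$ with terms $\cI^{m-j}\Lambda^jR^r$, so that $\sigma^*\cK = \Kos(f)/F^n$. We argue as in Serre \cite[IV.A]{serre}. By the choice of $n$, the inclusion $F^m \subset F^n$ is a quasi-isomorphism for all $m \ge n$. The Artin--Rees lemma then gives $H_*(F^n) = \cI H_*(F^n)$. As $H_*(F^n)$ is killed by a power of $\cI$, it vanishes. Hence
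\begin{equation}\label{kos}
\sigma^*(\cK \otimes h^*M) \simeq \Kos(f) \otimes_R M \qquad \text{for all } M \in D(R).
\end{equation}

\emph{Step 3.} Let $e$ be the dimension of $\ker(G' \to G)$. The functor $h_*$ preserves coherent complexes and has cohomological dimension $\le e$. To see this, filter by powers of $\cI$ and pull back to $V$, where $h_*$ becomes the Lie algebra cohomology of this unipotent kernel.

For a finite-dimensional representation $E$ of $G'$, consider the coherent complex $h_*(E \otimes \cK[-r])$. By \eqref{kos} and the projection formula, it has Tor-amplitude in $[-r-e,0]$. So it is perfect, and its dual $P_E$ is supported on $Z$ with Tor-amplitude in $[0,r+e]$.

Suppose that $M \in D_Z(X)$ satisfies $[P_E,M]=0$ for all $E$. We claim that $\cH_0(M) = 0$. We have
\[ [P_E,M] = H_0\Gamma(Y, E \otimes \cK[-r] \otimes h^*M). \]
Let $E$ exhaust the regular representation. In the colimit, we find that $H_0\Gamma$ of $\cK[-r] \otimes h^*M$ vanishes on $Y \times_{BG'} \Spec\C$. This is a nilpotent thickening of $V$, hence affine. So $\cH_r(\cK \otimes h^*M) = 0$, and $H_0(\Kos(f)[-r] \otimes M) = 0$ on each chart. The complex $\Kos(f)[-r] \otimes M$ is obtained from $M$ by taking the fibers of $f_1,\dots,f_r$ in turn. At each stage, the new $H_0$ surjects onto the kernel of $f_i$ on the previous $H_0$, and $f_i$ acts locally nilpotently. The claim follows.

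In particular, the $P_E$ generate $D_Z(X)$. Given any $M = M_0 \in D_Z(X)$, let $M_{k+1}$ be the cofiber of the sum of all maps $P_E \to M_k$. By the claim, $\cH_0(\colim M_k) = 0$. So $\cH_0(M)$ is covered by the complexes $\fib(M \to M_k)$, and hence by compact objects of $D_Z(X)$ mapping to them. These fibers are iterated extensions of sums of the $P_E$. A map to one of them from a compact object therefore factors through a finite iterated extension of the $P_E$. Thus $a = r+e$ works.
\end{proof}

The first part of the next proof is an explicit case of Efimov's result on extensions of compactly generated categories \cite{efimov}. The second part is modeled on \cite{LN}.

\begin{lem}\label{glue}
Let $j : U \to X$ be the complement of $Z$. If $(X,Z)$ and $U$ are $a$-generated, then $X$ is $a'$-generated for some $a'$.
\end{lem}

\begin{proof}
Let $P \in \Perf(U)$. By (F3), there is a coherent complex $F$ with a map $F \to j_*P$ which is an equivalence on $U$. Its cofiber is a filtered colimit of perfect complexes supported on $Z$. So $j_*P$ is a filtered colimit of complexes $F'$ under $F$ for which $\iota : F \to F'$ has perfect cofiber supported on $Z$. The identity of $P$ is an element of $H_0\Gamma(X,F^\vee \otimes j_*P)$, and it lifts to $H_0\Gamma(X,F^\vee \otimes F')$ for some $F'$. This lift defines a map $\kappa : F \to F'$ which agrees with $\iota$ on $U$ and factors through a perfect complex on each affine chart. On such a chart, $\iota-\kappa$ is invertible modulo perfect complexes. Hence $\cofib(\iota - \kappa)$ is a perfect extension of $P \oplus P[1]$. It follows that $D(X)$ is generated by perfect complexes, so (F2) applies.

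It remains to bound amplitudes. Let $d$ be as in (F1), and fix an odd integer $m>a+d$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $C$ is coherent and $C|_U$ is $(k+m)$-connective, then there is a map $Q \to C$ with $(k+1)$-connective cofiber, where $Q$ is perfect, supported on $Z$, and of Tor-amplitude $\le k+a$.
\end{itemize}
Indeed, suppose that the lowest homology of $C$ is in degree $i \le k$. The complex $\tau_{<k+m}C$ is supported on $Z$. It therefore receives an $\cH_i$-surjection from a perfect complex supported on $Z$ of Tor-amplitude in $[i,i+a]$. This map lifts to $C$ by (F1). Now pass to the cofiber and repeat.

Let $M$ be connective and coherent. Use Remark \ref{approx} to choose $P' \to M|_U$ with $m$-connective cofiber, and extend it by zero to $P' \oplus P'[m]$. The latter complex has class zero and Tor-amplitude in $[0,b]$, where $b = a+2m$. By (F2), the map extends to $P \to M$ with $P$ perfect. Apply $(*)$ to $P^\vee$ with $k=-b-m$, and dualize. We obtain a map $P_1 \to P$ which is an equivalence on $U$, with $P_1$ perfect of Tor-amplitude $\le b+m$. Next apply $(*)$ to $C = \cofib(P_1 \to M)$ with $k=0$, and put $P_2 = M \times_C Q$. This is an extension of $Q$ by $P_1$, and $P_2 \to M$ has $1$-connective cofiber. So $P_2$ is perfect of Tor-amplitude in $[0,a']$, where $a' = b+m$.

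Finally, let $M$ be arbitrary. We may assume it is connective. By (F3) and the above, $\cH_0(\tau_{\le a'+d}M)$ is covered by perfect complexes of Tor-amplitude in $[0,a']$. These maps lift to $M$ by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $U \subset X$ be a maximal open substack for which the theorem holds. If $U \ne X$, apply Lemma \ref{strata} to the reduced complement to obtain a stratum $Z$. By Lemmas \ref{formal} and \ref{glue}, the theorem holds for the open substack $U \cup Z$, a contradiction.
\end{proof}

\section{Descent for nilpotent thickenings and blow-ups}\label{descent}

Let $|-|$ be Blanc's realization of presheaves of spectra on affine schemes of finite type. It is the colimit-preserving functor that sends $\Sigma^\infty_+S$ to $\Sigma^\infty_+S^{\an}$. It is symmetric monoidal, inverts $\bA^1$-equivalences, and depends only on the values of a presheaf on smooth schemes \cite[Theorem 3.18]{blanc}. By definition,
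\[ \Kt(\mathscr{C}) = |K(\mathscr{C} \otimes \Perf(-))|[\beta^{-1}], \]
where $K$ is nonconnective $K$-theory and $\beta$ is the Bott class. We abbreviate $\Kt(\Perf(X))$ to $\Kt(X)$.

\begin{thm}\label{cdh}
Let $X$ be a stack with affine stabilizers.
\begin{enumerate}
\item[(1)] The map $\Kt(X) \to \Kt(X_{\mathrm{red}})$ is an equivalence.
\item[(2)] If $\pi : Y \to X$ is the blow-up of a closed substack $Z$, then the natural map
\[ \Kt(X) \to \Kt(Y) \times_{\Kt(\pi^{-1}Z)} \Kt(Z) \]
is an equivalence.
\end{enumerate}
\end{thm}

\subsection{Categories of finite width}

In this section, a \emph{category} is a compactly generated $\C$-linear stable $\infty$-category, and its $K$-theory is that of its compact objects. A \emph{morphism} is a linear functor $f$ preserving colimits and compact objects. We write $f^R$ for its right adjoint, and we set $I_f = \fib(\id \to f^Rf)$. We call $f$ \emph{affine} if its image generates, or equivalently if $f^R$ is conservative.

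Suppose that $\sA$ has a $t$-structure generated by compact objects. Then every connective object is a filtered colimit of compact connective objects. A map of connective objects is a \emph{surjection} if its cofiber is $1$-connective. Let $\sP_b(\sA)$ be the class of compact connective $P$ with $[P,M] = 0$ for all $M \in \sA_{\ge b+1}$.

\begin{defn}[cf.\ \cite{LS}]\label{width}
We say that $\sA$ has \emph{width $\le a$} if $\sP_a(\sA)$ generates $\sA$, and every connective object receives a surjection from a sum of objects of $\sP_a(\sA)$. For $n \ge 0$, a morphism $f : \sA \to \sB$ is \emph{$n$-connective} if it is affine and $I_f(\sA_{\ge 0}) \subset \sA_{\ge n}$.
\end{defn}

For a compact connective object, a finite sum suffices. By Theorem \ref{gen} and (F1), $D(X)$ has finite width.

\begin{lem}\label{induced}
Let $\sA$ have width $\le a$, and let $f : \sA \to \sB$ be affine with $f^Rf$ right $t$-exact. Give $\sB$ the $t$-structure generated by $f(\sA_{\ge 0})$. Then $f^R$ preserves and detects connectivity, and $\sB$ has width $\le a$. An affine morphism $c : \sB \to \sB'$ is $n$-connective if the fiber of $f^Rf \to (cf)^Rcf$ maps $\sA_{\ge 0}$ into $\sA_{\ge n}$.
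\end{lem}

\begin{proof}
The functor $f^R$ is conservative, and it is left $t$-exact by adjunction. It is right $t$-exact, as one checks on generators. So it detects connectivity, and $f$ preserves $\sP_a$. If $\bigoplus P_\lambda \to f^RM$ is a surjection, then so is its adjoint. Finally, the fiber in the last assertion is $f^RI_cf$, and the connectivity of $I_c$ can be checked on generators.
\end{proof}

The next lemma is a form of the classical principle that homotopy $K$-theory is determined by negative $K$-groups.

\begin{lem}\label{vanish}
Let $F$ be an $\bA^1$-invariant presheaf of spectra on schemes of finite type which satisfies Zariski descent. If $F(S)$ is connective for all affine $S$, then $F(S) = 0$ for all affine $S$.
\end{lem}

\begin{proof}
For a nodal curve $C$, consider the square formed by $C$, its normalization, the nodes, and their preimages. Let $t(C)$ be the total fiber of $F(S \times -)$ on this square. Then $t$ satisfies Zariski descent and vanishes on smooth curves. It vanishes on $\{xy=0\}$ by $\bA^1$-invariance, and hence on all open subsets of that curve. So it vanishes on the triangle $\Lambda = \{xy(1-x-y)=0\}$, which is covered by three such subsets.

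This gives $F(S \times \Lambda) \simeq F(S)^3 \times_{F(S)^6} F(S)^3 \simeq F(S) \oplus \Omega F(S)$. Thus $\Omega^nF(S)$ is a summand of the connective spectrum $F(S \times \Lambda^n)$ for every $n$.
\end{proof}

\begin{lem}\label{high}
If $\sA$ has width $\le a$ and $f : \sA \to \sB$ is $n$-connective with $n>2a$, then $\Kt(f)$ is an equivalence.
\end{lem}

\begin{proof}
We first show that $K_0(f)$ is bijective. Let $K_0(\sP_b)$ be the group generated by $\sP_b$, with relations given by the cofiber sequences in $\sP_b$. Let $b \ge a$ and $C \in \sP_{b+1}$, and choose a surjection $P \to C$ with $P \in \sP_b$. Its fiber $P'$ lies in $\sP_b$. The class $[P]-[P']$ is independent of the choice, as one sees by adding two surjections. It is additive in $C$, because a cofiber sequence of compact connective objects receives a termwise surjection from a split one in $\sP_b$. Hence $K_0(\sP_b) \cong K_0(\sP_{b+1})$. Every compact object has a shift in some $\sP_b$, so these groups equal $K_0(\sA)$. The same holds for $\sB$.

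As $n>2a$, the map $[P,P'[i]] \to [fP,fP'[i]]$ is bijective for $P,P' \in \sP_{2a}(\sA)$ and $i \ge 0$. Let $C \in \sP_a(\sB)$. The counit $ff^RC \to C$ has $(n+1)$-connective fiber, so it splits. Hence $C$ is a retract of $fP$ for some compact connective $P$. Choose $P' \to P$ with $P' \in \sP_{2a}(\sA)$ and $(a+1)$-connective cofiber. Then $C$ is also a retract of $fP'$. The corresponding idempotent lifts to $P'$, so $C \simeq f\widetilde C$ for some $\widetilde C \in \sP_{2a}(\sA)$, unique up to isomorphism. Extensions lift as well. Therefore $[C] \mapsto [\widetilde C]$ is well defined and inverse to $K_0(f)$.

By Lemma \ref{induced}, this argument also applies to $f \otimes R$ for every commutative $\C$-algebra $R$. By Bass's fundamental theorem, $K_{-i}$ is a natural retract of $K_0(- \otimes \C[\Z^i])$. So the fiber $F(S)$ of $K(f \otimes \Perf(S))$ is connective for all affine $S$. Lemma \ref{vanish} shows that its $\bA^1$-localization $\colim_{[k]} F(- \times \bA^k)$ vanishes on affine schemes. Thus $|F| = 0$.
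\end{proof}

\subsection{A gluing construction}\label{gluing}

The following construction is due to Tamme and Land--Tamme \cite{tamme, LT}. Suppose we are given an affine morphism $v : \sA \to \sA'$, a morphism $u : \sA \to \sB$, a linear colimit-preserving functor $\Theta : \sB \to \sA'$, and a transformation $v \to \Theta u$. Let $\sL$ be the category of triples $(x,y,x \to \Theta y)$ with $x \in \sA'$ and $y \in \sB$. Its compact objects are the triples with $x$ and $y$ compact, and the sequences $(0,y) \to (x,y) \to (x,0)$ give a semi-orthogonal decomposition. The morphism $\delta = (v,u) : \sA \to \sL$ has right adjoint
\begin{equation}\label{adjoint}
\delta^R(x,y) = v^Rx \times_{v^R\Theta y} u^Ry .
\end{equation}
Let $\sA_1 \subset \sL$ be the localizing subcategory generated by the image of $\delta$, and let $\sQ = \sL/\sA_1$. There is a fiber sequence
\begin{equation}\label{seq}
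\Kt(\sA_1) \to \Kt(\sA') \oplus \Kt(\sB) \to \Kt(\sQ).
\end{equation}
Define $e : \sB \to \sQ$ by $y \mapsto (0,y)$. It is affine, because $v$ is affine and $(vM,0) \simeq (0,uM)[1]$ in $\sQ$. The object $I_e(y)$ is the second component of the image of $(0,y)$ under the right adjoint $\sL \to \sA_1$.

\begin{prop}\label{trunc}
If $\sA$ has finite width and $f : \sA \to \sB$ is $1$-connective, then $\Kt(f)$ is an equivalence.
\end{prop}

\begin{proof}
Let $\sA$ have width $\le a$, and let $f$ be $n$-connective for some $n \ge 0$. Apply the construction with $u=v=f$, with $\Theta = ff^R$, and with the transformation given by the unit. Then $f$ factors as
\[ \sA \xrightarrow{\delta} \sA_1 \xrightarrow{p} \sB, \]
where $p$ is the first projection. By \eqref{adjoint}, we have $I_\delta = I_f \circ I_f$ and $\delta^R(0,y) = I_ff^Ry$. So $\delta : \sA \to \sA_1$ is $2n$-connective. By Lemma \ref{induced}, if $y$ is connective then the image of $(0,y)$ in $\sA_1$ is $n$-connective. The second projection $\sA_1 \to \sB$ is right $t$-exact, so $e$ is $n$-connective and $\sQ$ has width $\le a$.

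The functor $(x,y) \mapsto \cofib(x \to ff^Ry \to y)$ kills $\sA_1$. It induces an affine morphism $c : \sQ \to \sB$ with $ce = \id$. The fiber of $e^Re \to \id$ is $I_e[1]$, so $c$ is $(n+1)$-connective by Lemma \ref{induced}. If $\Kt(c)$ is an equivalence, then so is $\Kt(e)$, and so is $\Kt(p)$ by \eqref{seq}.

For $n \ge 1$, both $\delta$ and $c$ are $(n+1)$-connective morphisms out of categories of width $\le a$. The result follows by descending induction on $n$, starting from Lemma \ref{high}.
\end{proof}

\subsection{Proof of Theorem \ref{cdh}}

For (1), it suffices to treat the restriction $f$ to a closed substack whose ideal satisfies $\cI^2=0$. This is a $0$-connective morphism. Form $\delta$, $p$ and $c$ as in the preceding proof. Since $c$ is $1$-connective, $\Kt(p)$ is an equivalence.

The construction is $D(X)$-linear. So $\sA_1$ is the category of modules over the associative algebra $\mathcal{R} = \delta^R\delta(\OO_X)$ in $D(X)$, whose underlying complex is $\cofib(\cI \otimes \cI \to \OO_X)$. This algebra is connective, with $\cH_0(\mathcal{R}) = \OO_X$. Base change along $\mathcal{R} \to \cH_0(\mathcal{R})$ is a $1$-connective morphism which is left inverse to $\delta$. By Proposition \ref{trunc}, $\Kt(\delta)$ is an equivalence, which proves (1).

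For (2), let $\cI$ be the ideal of $Z$, and let $L = \cI\OO_Y$. Choose $r \ge 1$ such that $\cI$ is locally generated by $r$ elements. Choose $k_0 \ge 1$ such that $\cI^k \to \pi_*L^k$ is an equivalence for $k \ge k_0$, and put $m = k_0+r$. By (1), we may replace $Z$ by the substack cut out by $\cI^m$; such thickenings are used similarly in \cite{KL}. Write $i : Z \to X$, $j : \pi^{-1}Z \to Y$ and $\pi' : \pi^{-1}Z \to Z$.

Apply Section \ref{gluing} with $v = i^*$, $u = \pi^*$ and $\Theta = \pi'_*j^*$. By \eqref{adjoint} and the equivalence $\cI^m \simeq \pi_*L^m$, the functor $\delta$ is fully faithful. Moreover $\delta^R(0,F) = \pi_*(F \otimes L^m)$, so $I_e(F) = \pi^*\pi_*(F \otimes L^m)$. The functor $(x,y) \mapsto \cofib(\pi'^*x \to j^*y)$ induces an affine morphism $c : \sQ \to D(\pi^{-1}Z)$ with $ce = j^*$. The resulting map $I_e(F) \to I_{j^*}(F) = F \otimes L^m$ is the counit. Hence the fiber of $e^ReF \to j_*j^*F$ is
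\[ J(F) = \cofib\big(\pi^*\pi_*(F \otimes L^m) \to F \otimes L^m\big). \]

We now choose a $t$-structure on $D(Y)$ for which $c$ is $1$-connective. Let $\sU$ be the class of $F \in D(Y)$ such that $F_k := \pi_*(F \otimes L^k)$ is connective for all $k \ge k_0$. Let $\sU'$ be the connective part of the $t$-structure generated by the perfect complexes in $\sU$. These perfect complexes are connective by Serre vanishing, and $\pi$ has cohomological dimension $<r$. Together with Theorem \ref{gen}, this gives
\[ D(Y)_{\ge r} \subset \sU' \subset D(Y)_{\ge 0}. \]
Let $F \in \sU$ be pseudo-coherent, and choose a perfect $P \to F$ with $(r+1)$-connective cofiber. Then $P \in \sU$, so $F \in \sU'$, and $P \to F$ is a surjection for the new $t$-structure. By Remark \ref{approx}, the Tor-amplitude of $P$ can be bounded independently of $F$. By (F1), it follows that $(D(Y),\sU')$ has finite width.

Let $F \in \sU$ be perfect. Locally on $X$, the Koszul complex of a surjection $\OO_Y^r \to L$ resolves $L^{k+1}$ by sums of $L^k,\dots,L^{k+1-r}$. Hence $\cI \otimes F_k \to F_{k+1}$ is surjective on $\cH_0$ for $k \ge m$. For $k \ge k_0$, we have
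\[ \pi_*(I_e(F) \otimes L^k) = \cI^k \otimes F_m, \qquad \pi_*(J(F) \otimes L^k) = \cofib(\cI^k \otimes F_m \to F_{m+k}). \]
The first complex is connective and the second is $1$-connective. Thus $I_e(F)$ and $J(F)[-1]$ are pseudo-coherent objects of $\sU$, and so they lie in $\sU'$. By Lemma \ref{induced}, $\sQ$ has finite width and $c$ is $1$-connective. By Proposition \ref{trunc}, $\Kt(c)$ is an equivalence.

Finally, $(x,y) \mapsto (\pi'^*x \to j^*y)$ maps the exact sequence $D(X) \to \sL \to \sQ$ to the exact sequence
\[ D(\pi^{-1}Z) \to \mathrm{Fun}(\Delta^1, D(\pi^{-1}Z)) \xrightarrow{\cofib} D(\pi^{-1}Z), \]
inducing $c$ on quotients. So $\Kt(X)$ is the pullback of $\Kt(Z) \oplus \Kt(Y)$ along the diagonal of $\Kt(\pi^{-1}Z)$. This is (2). \qed

\section{Twisted $K$-theory of topological stacks}\label{topology}

\subsection{Definition and first properties}

By a \emph{space} we mean a second countable, locally compact Hausdorff space. A \emph{topological stack} is a stack on the site of spaces and open covers. An algebraic stack with presentation $R \rightrightarrows U$ determines the topological stack $X^{\an}$ presented by $R(\C) \rightrightarrows U(\C)$. This construction commutes with fiber products.

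A \emph{compact quotient} is a topological stack $\fT \simeq [T/H]$, with $H$ a compact Lie group and $T$ a compact $H$-space. Writing $\Kc$ for connective algebraic $K$-theory, put
\[ KU(\fT) = \Big(\colim_{[n]} \Kc(\Vect(\fT \times \Delta^n))\Big)[\beta^{-1}]. \]
Every vector bundle on $\fT \times \Delta^n$ is pulled back from $\fT$. So the colimit is the group completion of the topological groupoid of $H$-vector bundles on $T$, and $KU(\fT)$ is the equivariant $K$-theory ring spectrum $KU_H(T)$ of \cite{segal}. The formula makes it functorial for all morphisms of stacks.

\begin{defn}
For a topological stack $\fX$, set $KU(\fX) = \lim_{\fT \to \fX} KU(\fT)$, the limit being taken over all compact quotients mapping to $\fX$.
\end{defn}

Extending an equivariant theory by a limit in this way is familiar from global homotopy theory; see, for example, \cite{GM}.

A \emph{cover} of a compact quotient is a finite family of closed substacks whose interiors cover it. Call a family $\{\fY_i \to \fX\}$ a \emph{lifting family} if, for every map $\fT \to \fX$ from a compact quotient, each member of some cover of $\fT$ lifts to some $\fY_i$. This property is stable under base change.

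\begin{lem}\label{basic}
\begin{enumerate}
\item[(1)] For any $\fY \to \fX$, we have $KU(\fY) \simeq \lim_{\fT \to \fX} KU(\fT \times_\fX \fY)$. In particular, $KU(\fX) \simeq KU(\fX \times [0,1])$.
\item[(2)] $KU$ satisfies \v{C}ech descent for lifting families.
\item[(3)] If a compact Lie group $M$ acts on a space $W$, then $KU([W/M]) \simeq KU_M(W)$.
\item[(4)] Both parts of Theorem \ref{cdh} hold for the functor $X \mapsto KU(X^{\an})$.
\end{enumerate}
\end{lem}

\begin{proof}
Each topological stack defines a presheaf on compact quotients, and $KU$ takes colimits of such presheaves to limits. Part (1) holds because these colimits are stable under base change. By Mayer--Vietoris for closed subsets, $KU$ is a sheaf on compact quotients, which gives (2). For (3), the presheaf of $[W/M]$ is the union of those of the $[W_n/M]$, for an exhaustion of $W$ by compact invariant subsets $W_n$. Representable $K$-theory is likewise the limit of the $KU_M(W_n)$.

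For (4), note first that $X_{\mathrm{red}}^{\an} = X^{\an}$. By (1), we may check the blow-up square after base change to $[T/H]$. It then comes from a map $T' \to T$ of compact $H$-spaces which is a homeomorphism over the complement of a closed invariant subset $T_0$. Both relative theories are the compactly supported $K$-theory of $T \setminus T_0$ \cite{segal}.
\end{proof}

\subsection{Descent along smooth charts and purity}

The next lemma is Bochner's linearization argument with parameters.

\begin{lem}\label{bochner}
Let an algebraic group $G$ act on an affine scheme $V$ with a fixed point $w$, and let $[V/G] \to X$ be a smooth morphism. Let $\xi : [T/H] \to X^{\an}$ be a map from a compact quotient, and let $t \in T$ be a fixed point. Suppose that the restriction of $\xi$ to $[t/H]$ lifts to $[w/G]^{\an}$ via a continuous homomorphism $\varphi : H \to G(\C)$. Then, on an invariant compact neighborhood $T'$ of $t$, the map $\xi$ has a lift to $[V/G]^{\an}$ induced by a $\varphi$-equivariant map $T' \to V^{\an}$.
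\end{lem}

\begin{proof}
The morphism $V \to X$ is smooth, separated and representable. So $V_T = T \times_{X^{\an}} V^{\an}$ is a space whose projection $p$ to $T$ is locally a product with a complex manifold. It carries commuting actions of $H$ and $G(\C)$, both holomorphic on fibers. Let $H$ act through the graph of $\varphi$. The given lift is then a fixed point $v \in V_T$ over $t$, and we need an equivariant local section of $p$.

Let $E$ be the tangent space at $v$ to the fiber, which is a representation of $H$. On an invariant neighborhood of $v$, choose a continuous, fiberwise holomorphic map $z$ to $E$ such that $z(v)=0$ and the fiberwise derivative at $v$ is the identity. The average $\bar z = \int_H g^{-1}z(g\,\cdot)\,dg$ has the same properties and is equivariant. Its fiberwise derivative is continuous by Cauchy's formula. By the inverse function theorem with parameters, $(p,\bar z)$ is an equivariant open embedding into $T \times E$ near $v$. The preimage of $T \times 0$ is the required section.
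\end{proof}

\begin{prop}\label{charts}
\begin{enumerate}
\item[(1)] Let an algebraic group $G$ with maximal compact subgroup $M$ act on a separated algebraic space $W$ of finite type. Then $KU([W/G]^{\an}) \to KU_M(W^{\an})$ is an equivalence.
\item[(2)] If $X$ has affine stabilizers, then there are smooth morphisms $[V_i/G_i] \to X$, with $V_i$ affine and $G_i$ reductive, whose analytifications form a lifting family.
\end{enumerate}
\end{prop}

\begin{proof}
By the slice theorem, each point of a compact quotient has a closed neighborhood $[T/H]$ in which it is represented by a fixed point. Recall also that every compact subgroup of $G(\C)$ is conjugate into $M$, and that $G(\C)/M$ is $M$-equivariantly homeomorphic to a real representation \cite[XV.3]{hochschild}.

For (1), Lemma \ref{bochner} with $X = BG$ and $V$ a point shows that $BM \to BG^{\an}$ is a lifting family. The base change of this map to $BM$ is a real vector bundle. So Lemma \ref{basic}(2) and homotopy invariance show that every base change of $BM \to BG^{\an}$ induces an equivalence on $KU$. Now use Lemma \ref{basic}(3).

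For (2), let $x \in X(\C)$, and let $G_x$ be a Levi subgroup of its stabilizer. By \cite[Theorem 1.1]{AHR}, there are an affine $G_x$-scheme $V_x$ with a fixed point $w$, and a smooth morphism $[V_x/G_x] \to X$ which sends $w$ to $x$ and induces the given inclusion on stabilizers. Every compact subgroup of the stabilizer of $x$ is conjugate into $G_x$. So these morphisms form a lifting family, by Lemma \ref{bochner}.
\end{proof}

For a presheaf of spectra $F$ on stacks, write $F(X \on Z) = \fib(F(X) \to F(X \setminus Z))$. Let $Z \subset X$ be a closed immersion of smooth stacks with normal bundle $N$. Let $\sD \to X \times \bA^1$ be the deformation to the normal cone. It is a smooth stack containing $Z \times \bA^1$, with fibers $X$ over $1$ and $N$ over $0$. We obtain restriction maps
\begin{equation}\label{deform}
F(X \on Z) \leftarrow F(\sD \on Z \times \bA^1) \to F(N \on Z).
\end{equation}

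\begin{prop}\label{purity}
If $X$ has affine stabilizers, the maps \eqref{deform} are equivalences for $F = KU((-)^{\an})$ and for $F = \Kt$.
\end{prop}

\begin{proof}
The formation of $\sD$ and $N$ commutes with smooth base change on $X$. For $KU$, Lemma \ref{basic}(2) therefore lets us replace $X$ by a finite fiber product of the charts in Proposition \ref{charts}(2). Such a fiber product has the form $[W/G]$, where $W = V_{i_0} \times_X \dots \times_X V_{i_n}$ is a smooth separated algebraic space and $G = \prod G_{i_k}$. By Proposition \ref{charts}(1), we are now dealing with the equivariant $K$-theory of manifolds with an action of a compact group $M$. Let $Z_W \subset W$ be the preimage of $Z$. The fibers over $0$ and $1$ are transverse to $Z_W \times \bA^1$. So invariant tubular neighborhoods and the Thom isomorphism identify both maps with restrictions $KU_M(Z_W^{\an} \times \C) \to KU_M(Z_W^{\an})$, which are equivalences.

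For $\Kt$, let $S$ be smooth and affine. By Theorem \ref{gen}, $\Perf(X) \otimes \Perf(S) = \Perf(X \times S)$. This category has a bounded $t$-structure whose heart consists of the coherent sheaves, and its negative $K$-groups vanish because the heart is noetherian \cite{AGH}. The theorem of the heart \cite{barwick} and Quillen's d\'evissage and localization theorems give a fiber sequence
\[ K(Z \times S) \to K(X \times S) \to K((X \setminus Z) \times S). \]
Hence pushforward induces $\Kt(Z) \simeq \Kt(X \on Z)$, and similarly for $\sD$ and $N$. By Tor-independent base change, both maps in \eqref{deform} become restrictions $\Kt(Z \times \bA^1) \to \Kt(Z)$. These are equivalences by homotopy invariance.
\end{proof}

\subsection{Twists}

Let $\fG \to \fX$ be a $\C^\times$-gerbe with class $\alpha$, and let $\mu : BS^1 \times \fG \to \fG$ be the action. Taking the weight $n$ subbundle defines functors $\Vect(BS^1 \times \fT) \to \Vect(\fT)$, natural in $\fT$. By Lemma \ref{basic}(1), they induce a map $w_n : KU(BS^1 \times \fG) \to KU(\fG)$. It satisfies $w_n(\chi^k \boxtimes y) = y$ for $k=n$, and $w_n(\chi^k \boxtimes y) = 0$ otherwise. The endomorphism $\varepsilon_n = w_n\mu^*$ is idempotent up to homotopy, by associativity of the action.

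\begin{defn}
Let $KU(\fG)_n$ be the summand of $KU(\fG)$ given by the mapping telescope of $\varepsilon_n$. We set $KU^\alpha(\fX) := KU(\fG)_1$.
\end{defn}

\begin{ex}\label{classical}
In the setting of Corollary \ref{quot}, let $W' \to W$ be the $\mathrm{PGL}_r$-torsor of $\A$. The gerbe of $\A$ is $\cG = [W'/(G \times \mathrm{GL}_r)]$. By Proposition \ref{charts}(1), we have $KU(\cG^{\an}) \simeq KU_{M \times U(r)}(W'^{\an})$. The space $W'^{\an}$ deformation retracts equivariantly onto an $M$-invariant $PU(r)$-subbundle. Over a compact invariant subset of $W^{\an}$, the equivariant bundles of central weight $n \ge 0$ on this subbundle are exactly the $M$-equivariant bundles of $\A^{\otimes n}$-modules. Passing to the limit gives $KU(\cG^{\an})_n \simeq KU_M^{\alpha^n}(W^{\an})$, the twisted equivariant $K$-theory of \cite{AS, FHT} used in \cite{BM}.
\end{ex}

\section{The comparison map}

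\subsection{Construction}

For a space $T$, let $\Perf(T)$ be the $\infty$-category of perfect complexes over the sheaf of continuous complex-valued functions. Extend $\Perf$ to topological stacks by descent. Pullback gives a symmetric monoidal functor $\Perf(X) \to \Perf(X^{\an})$ for affine $X$, and hence for all stacks $X$.

\begin{lem}\label{vect}
For a compact quotient $\fT = [T/H]$, the map $\Kc(\Vect(\fT)) \to \Kc(\Perf(\fT))$ is an equivalence.
\end{lem}

\begin{proof}
Let $P \in \Perf(\fT)$. Integration over the last factor of $H$ shows that the cosimplicial group $H_i\Gamma(T \times H^\bullet,P)$ has no higher cohomology. It also exhibits $H_i\Gamma(\fT,P)$ as a retract of $H_i\Gamma(T,P)$, naturally in the $H$-space $T$. On $T$, the functor of global sections is exact, by partitions of unity. We draw two conclusions. First, mapping complexes between vector bundles on $\fT$ are concentrated in degree zero. Second, for connective $P$, restriction of $H_0\Gamma(\fT,P)$ to an orbit is surjective.

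Let $P$ have Tor-amplitude in $[0,b]$ with $b>0$. The restriction of $\cH_0(P)$ to an orbit is a homogeneous vector bundle, and so is a quotient of a representation $E$ of $H$. By the second conclusion, applied to $E^\vee \otimes P$, this surjection comes from a map $E \to P$ on $\fT$. By Nakayama's lemma and compactness, a finite sum of such maps is surjective on $\cH_0$. Its fiber has Tor-amplitude in $[0,b-1]$. By induction, $\Perf(\fT)$ is the category of bounded complexes of vector bundles. The lemma now follows from the Gillet--Waldhausen theorem.
\end{proof}

For any stack $X$, Lemma \ref{vect} gives compatible ring maps $\Kc(\Perf(X)) \to KU(\fT)$ for all $\fT \to X^{\an}$. Hence it gives a natural ring map $\Kc(\Perf(X)) \to KU(X^{\an})$. We now proceed as in \cite{HLP}. For affine $S$, consider the composite
\[ \Kc(\Perf(X) \otimes \Perf(S)) \to KU(X^{\an} \times S^{\an}) \to \Map(\Sigma^\infty_+S^{\an}, KU(X^{\an})), \]
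where the second map is restriction to the singular simplices of $S^{\an}$. By adjunction, we obtain a ring map
\begin{equation}\label{conn}
|\Kc(\Perf(X) \otimes \Perf(-))|[\beta^{-1}] \to KU(X^{\an}).
\end{equation}

The source of \eqref{conn} is $\Kt(X)$. To see this, let $C = \tau_{<0}K(\Perf(X) \otimes \Perf(-))$. Any class in $\pi_*|C|$ comes from a map $F \to C$ with $F$ a compact presheaf. Up to sign, $\beta$ is the realization of the map $\Sigma^\infty(S^1 \wedge \Gm) \to \Kc$ given by the coordinate of $\Gm$. For large $n$, the presheaf $(S^1 \wedge \Gm)^{\wedge n} \wedge F$ is connective, so every map from it to $C$ is null. Thus $|C|[\beta^{-1}]=0$.

We write $\rho_X : \Kt(X) \to KU(X^{\an})$ for the map \eqref{conn}. It is natural in $X$. For $X = [W/G]$ as in Theorem \ref{HLP}, Proposition \ref{charts}(1) identifies $\rho_X$ with the map of that theorem. Indeed, both arise by the same adjunction from the functor sending an equivariant algebraic vector bundle on $W \times S$ to its underlying topological bundle (see \cite[Section 4]{BM}).

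For a gerbe $\cG \to X$ with class $\alpha$, we define $\rho_X^\alpha$ to be the composite
\[ \Kt(\Perf(\cG)_1) \to \Kt(\cG) \xrightarrow{\rho_\cG} KU(\cG^{\an}) \to KU(\cG^{\an})_1 . \]

\subsection{Proof of Theorem \ref{main}}

We first prove (1) for the trivial twist. For stacks with affine stabilizers, let $\Phi(X)$ be the fiber of $\rho_X$.

Suppose that $X$ is smooth, and let $U \subset X$ be a maximal open substack with $\Phi(U) = 0$. Assume $U \ne X$. Lemma \ref{strata} gives an open substack $X' = U \cup Z$ in which $Z = [V/G]$ is closed and nonempty, with $V$ smooth and affine. Let $N$ be the normal bundle of $Z$. Both $N$ and $N \setminus Z$ are quotients by $G$ of smooth invariant open subsets of an affine $G$-scheme. So $\Phi$ vanishes on both, by Theorem \ref{HLP}. Proposition \ref{purity} now gives
\[ \Phi(X') \simeq \Phi(X' \on Z) \simeq \Phi(N \on Z) = 0, \]
a contradiction. Hence $\Phi(X) = 0$.

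For general $X$, we induct on the least dimension of a smooth atlas. By Theorem \ref{cdh} and Lemma \ref{basic}(4), $\Phi$ is nil-invariant and sends blow-up squares to cartesian squares. So we may assume that $X$ is reduced. Resolution of singularities is functorial for smooth morphisms, and therefore applies to stacks \cite{temkin}. It gives a sequence of blow-ups $X_n \to \dots \to X_0 = X$ with nowhere dense centers and with $X_n$ smooth. The centers and the exceptional divisors have atlases of smaller dimension, so $\Phi$ vanishes on them. Thus $\Phi(X) \simeq \Phi(X_n) = 0$.

Now let $\cG \to X$ be a gerbe. It has affine stabilizers, so $\rho_\cG$ is an equivalence. By \eqref{weights}, $\Kt(\cG)$ is the direct sum of the spectra $\Kt(\Perf(\cG)_k)$. A homotopy class $x$ in the $k$-th summand satisfies $\mu^*x = \chi^k \boxtimes x$. Since $\rho$ is natural and multiplicative, $\mu^*\rho_\cG(x) = \chi^k \boxtimes \rho_\cG(x)$. So $\varepsilon_n$ fixes $\rho_\cG(x)$ if $n=k$, and kills it otherwise. It follows that $\rho_\cG$ induces equivalences
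\begin{equation}\label{byweight}
\Kt(\Perf(\cG)_n) \xrightarrow{\simeq} KU(\cG^{\an})_n \qquad (n \in \Z).
\end{equation}
The case $n=1$ is part (1).

For (2), let $A$ be the kernel of the affinization $G \to \Spec \OO(G)$. It is connected, satisfies $\OO(A) = \C$, and surjects onto a nonzero abelian variety. So its maximal compact subgroup $M_A$ is nontrivial. Choose a maximal compact subgroup $M \supset M_A$ of $G(\C)$.

Every algebraic representation of $A$ is trivial, so $\Perf(BA)$ is generated by the structure sheaf. For any compact quotient $\fT \to S^{\an}$, the functor $\Perf(BA) \otimes \Perf(S) \to \Perf(BM_A \times \fT)$ therefore lands in the full subcategory $\Perf(\fT)$. Hence the image of $\pi_0\rho_{BA}$ in the representation ring $R(M_A)$ consists of multiples of the trivial representation. By naturality, a faithful representation of $M$ defines a class in $R(M) = \pi_0KU(BG^{\an})$ which is not in the image of $\rho_{BG}$. \qed

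\begin{proof}[Proof of Corollary \ref{quot}]
The first assertion follows from Theorem \ref{main} and Example \ref{classical}. The Severi--Brauer stack carries a vector bundle $\mathcal{J}$ such that the pullback of $\A$ is $\mathcal{E}nd(\mathcal{J}^\vee)$. This defines a morphism $\gamma : [P/G] \to \cG$ to the gerbe of $\A$. By the semi-orthogonal decomposition of \cite[Theorem 3.1]{BM} and \cite{BS}, $\gamma^*$ induces an equivalence
\[ \bigoplus_{j=0}^{r-1} \Kt(\Perf(\cG)_j) \xrightarrow{\simeq} \Kt([P/G]). \]
The map $\phi_j$ in \eqref{pb} is pullback followed by $\mathcal{J}^{\otimes j} \otimes_{\A^{\otimes j}} (-)$. In other words, it is the restriction of $\gamma^*$ to $KU(\cG^{\an})_j$. Since $\gamma^*\rho_\cG \simeq \rho_{[P/G]}\gamma^*$, Theorem \ref{main} and \eqref{byweight} show that \eqref{pb} is an equivalence.
\end{proof}

\end{document}
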